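\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\BP}{\mathbb P}
\newcommand{\St}{\mathrm{St}}
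\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Canonically split subvarieties]{Canonically split subvarieties of homogeneous spaces and their embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Song proved that closures of double Bruhat cells in embeddings of symmetric spaces are $F$-regular in odd characteristic. We prove a version of their theorem for arbitrary homogeneous spaces of reductive groups, in every positive characteristic. Any subvariety compatible with a canonical Frobenius splitting of such a space is strongly $F$-regular. If the space is affine, the closure of the subvariety is strongly $F$-regular in every embedding whose boundary divisors are compatibly split, and globally $F$-regular in the projective ones.

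As applications, we extend the theorem of Bao and Song to characteristic $2$, and, in characteristic zero and large characteristic, to all spherical spaces $G/H$ with $H$ reductive. An example shows that affineness cannot be omitted.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}
Let $G$ be a connected reductive group over an algebraically closed field $k$. If $\chr k\ne2$ and $\theta$ is an involution of $G$, the symmetric space $S=G/G^\theta$ is stratified by double Bruhat cells $\mathring S_u$. These cells come from Poisson geometry \cite{EL06} and total positivity \cite{Bao26}. Write $X_u$ for the closure of $\mathring S_u$ in an equivariant embedding $X$. In characteristic $p>2$, Bao and Song showed that $X$ has a Frobenius splitting compatible with its boundary divisors and with all $X_u$. They also showed that each $X_u$ is strongly $F$-regular, and globally $F$-regular when $X$ is projective \cite[Theorems~4.2 and~4.8, Corollary~4.9]{BS26}. The purpose of this paper is to go beyond two of their hypotheses: that the space is symmetric, and that the characteristic is odd.

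Several earlier theorems have the same shape. Schubert varieties and their analogues in projective group embeddings are globally $F$-regular \cite{LRT06,BT06,HT07}. Projected Richardson varieties and their analogues in group embeddings are normal \cite{KLS14,Per13}. All these subvarieties are compatible with a splitting that is canonical in the sense of Mathieu \cite{Mat90}. Their singularities, however, were studied through explicit models, such as Bott--Samelson varieties or, in \cite{BS26}, local products with Richardson varieties. For more general spherical varieties, Brion--Inamdar \cite{BI94} and Tange \cite{Tan18} constructed splittings compatible with the $G$-stable subvarieties.

A compatibly split subvariety need not be normal, as a nodal plane cubic shows. We prove that on a homogeneous space, compatibility with a \emph{canonical} splitting already forces strong $F$-regularity. No explicit model is needed.

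\subsection{Main results}
Throughout, varieties are irreducible, and subvarieties are closed and nonempty.

\begin{thmintro}[Theorem~\ref{thm:local}]\label{A}
Let $\chr k=p>0$, and let $S$ be a homogeneous $G$-variety with a canonical Frobenius splitting. Then every compatibly split subvariety of $S$ is strongly $F$-regular.
\end{thmintro}

Here $S$ need not be spherical, and its stabilizer need not be reductive or smooth.

An \emph{embedding} of a $G$-variety $S$ is a normal $G$-variety $X$ containing $S$ as a $G$-stable open subset. Its \emph{boundary divisors} are the prime divisors in $X\setminus S$. We say that $X$ is \emph{of Cartan type} if the generic point of each boundary divisor is the limit of a generic translate of a one-parameter subgroup; see Section~\ref{sub:cartan}.

\begin{thmintro}[Theorem~\ref{thm:emb}]\label{B}
Let $\chr k=p>0$. Let $S$ be an affine homogeneous $G$-variety with a canonical splitting $\phi$, and let $X$ be an embedding of $S$.
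\begin{enumerate}
\item If $X$ is of Cartan type, then $\phi$ extends to $X$ compatibly with all boundary divisors.
\item Whenever $\phi$ extends in this way, the closure in $X$ of each compatibly split subvariety of $S$ is compatibly split and strongly $F$-regular. It is globally $F$-regular if $X$ is projective.
\end{enumerate}
\end{thmintro}

The first application concerns symmetric spaces. A \emph{Satake involution} is the reduction of an involution in Satake position in characteristic zero (Section~\ref{sub:satake}). Every Satake diagram gives one in every characteristic.

\begin{thmintro}[Theorem~\ref{thm:sym}]\label{C}
Let $\chr k=p>0$, with $p=2$ allowed. Let $\theta$ be a Satake involution, put $S=\Spec k[G/G^\theta]$, and let $X$ be an embedding of $S$ of Cartan type. Then $X$ has a splitting compatible with its boundary divisors and with all $X_u$. Each $X_u$ is strongly $F$-regular, and globally $F$-regular if $X$ is projective.
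\end{thmintro}

For $p>2$, every involution is conjugate to a Satake involution, $S=G/G^\theta$, and every embedding is of Cartan type. So this case is the theorem of Bao and Song. For $p=2$, the space $G/G^\theta$ need not be affine, and the statement for all its embeddings is false (Example~\ref{ex:two}).

The second application replaces $G^\theta$ by any reductive spherical subgroup. In Section~\ref{sub:bruhat} we define \emph{Bruhat divisors} on a spherical homogeneous space. On a symmetric space, the complement of the open double Bruhat cell is a Bruhat divisor, and the closures of the cells are log canonical centres of it.

\begin{thmintro}[Lemma~\ref{lem:exist} and Theorem~\ref{thm:zero}]\label{D}
Let $\chr k=0$, and let $S=G/H$ be spherical with $H$ reductive. Then $S$ has a Bruhat divisor, and $(S,D)$ is log canonical for every Bruhat divisor $D$. Let $X$ be any embedding of $S$.
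\begin{enumerate}
\item Modulo large primes, $X$ has a splitting compatible with its boundary divisors and with the closures of all log canonical centres of $(S,D)$.
\item These closures are of strongly $F$-regular type. In particular, they are normal and Cohen--Macaulay, with rational singularities.
\item If $X$ is projective, they are of globally $F$-regular type.
\end{enumerate}
\end{thmintro}

We do not determine the excluded primes, and we do not describe the centres combinatorially for general $H$. When $H$ is the fixed-point group of a semisimple automorphism, Corollary~\ref{cor:auto} gives a version with explicit double Bruhat cells.

It is natural to ask whether all subvarieties compatible with a canonical splitting of a spherical variety are strongly $F$-regular. The answer is no.

\begin{propintro}[Section~\ref{sub:example}]\label{E}
Let $\chr k>2$. There is an affine spherical homogeneous space with a smooth embedding $X$ and a canonical splitting of $X$ with the following properties. The unique boundary divisor $Y$ is compatibly split. It is a normal spherical variety without boundary divisors. Some compatibly split subvariety of $Y$ meeting the open orbit of $Y$ is neither normal nor Cohen--Macaulay.
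\end{propintro}

Thus Theorem~\ref{B} extends neither to all non-affine spaces nor to all subvarieties of the boundary. For smooth toroidal embeddings its local part extends to both; see Corollary~\ref{cor:snc}.

The proof of Theorem~\ref{A} moves the problem to a flag variety. There we show that all compatible subvarieties arise from a unique minimal one through $\BP^1$-fibrations. The raising operators we use are those of Richardson--Springer \cite{RS90}, and the passage of $F$-regularity along the fibrations adapts \cite{LRT06} and \cite[Section~4]{HT07}. The closest general results concern multiplicity-free subvarieties of flag varieties. Brion \cite{Bri03} proved, by induction along the same fibrations, that they are normal and Cohen--Macaulay, and Larson \cite{Lar26} proved that they are $F$-rational.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:flag} contains the argument on flag varieties. Section~\ref{sec:homog} proves Theorems~\ref{A} and~\ref{B} and Proposition~\ref{E}. Section~\ref{sec:sym} treats symmetric spaces, and Section~\ref{sec:zero} treats spherical spaces in characteristic zero.

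\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs of Borel subgroups}
Fix opposite Borel subgroups $B^\pm=TU^\pm$ of $G$. Let $W$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$, and let $\rho$ be half the sum of the positive roots. For a parabolic subgroup $P\supset B^+$, let $2\rho_P$ be the sum of the roots of its unipotent radical. We write ${}^gB=gBg^{-1}$.

Let $\CB$ be the variety of Borel subgroups, and let $\CL_\rho$ be the square root of $\omega_\CB^{-1}$. Put
\[
\CF=\CB\times\CB,\qquad \CL=\CL_\rho\boxtimes\CL_\rho,\qquad o=(B^+,B^-).
\]
The bundle $\CL$ is linearized for the diagonal action of $G$, and $T$ acts trivially on $\CL_o$. We also write $\CL$ for its pullbacks.

For $u\in W$, let $\CX_u$ be the closure of the orbit $\mathring\CX_u=G\cdot(B^+,{}^uB^-)$. It has codimension $\ell(u)$. There is a $G$-invariant section $\mathbf d$ of $\CL$ with divisor $\sum_i\CX_{s_i}$.

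The map $g\mapsto g\cdot o$ identifies $U^-U^+$ with an open subset $\Omega$ of $\CF$. For a $G$-variety $X$, define an automorphism of $\Omega\times X$ by
\[
\beta(g\cdot o,x)=(g\cdot o,gx)\qquad(g\in U^-U^+).
\]
If $V\subset\CF\times X$ is a $G$-stable closed subscheme with fibre $V_o$ over $o$, then
\begin{equation}\label{eq:slice}
\beta^{-1}(V)=\Omega\times V_o.
\end{equation}

\subsection{Frobenius splittings and $F$-regularity}
From here to the end of Section~\ref{sec:sym}, $\chr k=p>0$ unless stated otherwise.

Let $\CM$ be a line bundle on a variety $X$, and let $\Phi:F_*\CM\to\CO_X$ be $\CO_X$-linear. A closed subscheme with ideal $\CI$ is \emph{compatible} if $\Phi(F_*(\CI\CM))\subset\CI$. A compatible subvariety is called a \emph{centre}. Compatibility of a subvariety can be tested on any open set meeting it.

If $\Phi$ is surjective, then locally $\Phi(f\,\cdot)$ is a splitting for some section $f$. Hence compatible subschemes are reduced, and their unions, intersections and irreducible components are compatible \cite[Proposition~1.2.1]{BK05}. Moreover, there are only finitely many centres \cite{KM09,Sch09}.

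For normal $X$, the maps $\Phi$ correspond to the sections of $\omega_X^{1-p}\otimes\CM^{-1}$ on $X_\reg$ \cite[Section~1.3]{BK05}. The map is surjective at the points of $X_\reg$ where the section is nonzero. It is compatible with a prime divisor exactly when the section vanishes along it to order at least $p-1$. If a splitting $\phi$ is compatible with a prime divisor $D$, then
\begin{equation}\label{eq:ord}
\ord_D\phi(f)\ge\tfrac1p\ord_Df\qquad(f\in k(X)).
\end{equation}
To see this, write $f=t^{pm}h$ with $t$ a uniformizer and $1\le\ord_Dh\le p$.

Consider the following property of a variety $V$:
\begin{itemize}
\item[(R)] for every nonzero section $c$ of a line bundle $\CM$ on $V$, there are $e\ge1$ and a map $F^e_*\CM\to\CO_V$ sending $c$ to $1$.
\end{itemize}
An affine variety is strongly $F$-regular if and only if it satisfies (R). Strong $F$-regularity is local, and passes to direct summands and polynomial extensions \cite{HH89}. On a strongly $F$-regular variety, evaluation at $c$ is a surjection of sheaves $\mathcal Hom(F^e_*\CM,\CO_V)\to\CO_V$ for all $e\gg0$. A projective variety is globally $F$-regular if and only if it satisfies (R) \cite[Theorem~3.10]{Smi00}.

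\subsection{Canonical splittings}
Let $\St=H^0(\CB,\CL_\rho^{p-1})$ be the Steinberg module of the simply connected cover of the derived group. It is self-dual, and simple over the Frobenius kernel. Since $\omega_\CF^{1-p}=\CL^{2p-2}$, there is a trace map $\Tr:F_*\CL^{2p-2}\to\CO_\CF$. The bilinear form
\begin{equation}\label{eq:pair}
(a,b)\longmapsto\Tr(ab)^p\quad\text{on }H^0(\CF,\CL^{p-1})=\St\otimes\St
\end{equation}
is nondegenerate, being a nonzero invariant form on a simple module; see \cite[Section~2.3]{BK05}.

Let $X$ be a normal $G$-variety. A map $\phi:F_*\CO_X\to\CO_X$ is \emph{canonical} if it is the restriction to $\{o\}\times X_\reg$ of a $G$-invariant section
\[
\mathbf s\in H^0(\CF\times X_\reg,\ \CL^{p-1}\boxtimes\omega_X^{1-p}).
\]
Equivalently, $\phi$ is the image of the product of a highest and a lowest weight vector under a $G$-map
\[
\psi:\St\otimes\St\longrightarrow\operatorname{Hom}(F_*\CO_X,\CO_X).
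\]
By \cite[Lemma~4.1.6]{BK05} and the universal property of Weyl modules, this is the usual notion of a $B^+$-canonical map. A canonical map is $T$-invariant. The section $\mathbf s$ defines a $G$-invariant map
\[
\Phi:F_*\CL^{p-1}\longrightarrow\CO_{\CF\times X}.
\]

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item There is $f_1\in H^0(\CF,\CL^{p-1})$ with $\Phi(f_1h)=\phi(h)$ for all local sections $h$ of $\CO_X$.
\item The automorphism $\beta$ identifies $\Phi|_{\Omega\times X}$ with $\chi\boxtimes\phi$, for a surjective map $\chi:F_*\CL^{p-1}|_\Omega\to\CO_\Omega$. Hence a $G$-stable subvariety $V$ with $V_o\ne\emptyset$ is a centre of $\Phi$ if and only if $V_o$ is a centre of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathbf s=\sum_ja_j\otimes\psi_j$. For $f\in H^0(\CF,\CL^{p-1})$ we have
\[
\Phi(fh)=\sum_j\psi_j\bigl(\Tr(a_jf)^ph\bigr),\qquad \phi(h)=\sum_j\psi_j\bigl(a_j(o)h\bigr).
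\]
So (1) follows from the nondegeneracy of \eqref{eq:pair}.

The map $\beta$ is an automorphism over $\Omega$, so it respects the decomposition $\omega_{\Omega\times X}=\omega_\Omega\otimes\omega_{\Omega\times X/\Omega}$ on the regular locus. By invariance, $\beta^*\mathbf s=\tau\boxtimes\phi$. Here $\tau$ is the nowhere vanishing section of $\CL^{p-1}|_\Omega$ obtained by translating a generator of the fibre at $o$. This and \eqref{eq:slice} give (2).
\end{proof}

\subsection{Embeddings of Cartan type}\label{sub:cartan}
Let $S$ be an affine $G$-variety, in any characteristic, and let $\gamma$ be a cocharacter of $T$. For $f\in k(S)$, let $v_\gamma(f)$ be the order at $t=0$ of $f(g\gamma(t)x)$, viewed as a rational function of $(g,x,t)\in G\times S\times\mathbb A^1$. This is a $G$-invariant valuation. For nonzero $f\in k[S]$,
\begin{equation}\label{eq:v}
v_\gamma(f)=-\max\{\langle\gamma,\mu\rangle\mid\mu\text{ is a weight of the $G$-module generated by }f\}.
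\end{equation}

\begin{definition}
An embedding $X$ of $S$ is \emph{of Cartan type} if every boundary divisor $D$ is the centre on $X$ of some $v_\gamma$. Equivalently, $\ord_D$ is a positive multiple of some $v_\gamma$.
\end{definition}

An invariant valuation of a spherical variety is determined by its values on $B^+$-eigenfunctions \cite{Kno91}. For a symmetric space in characteristic $\ne2$, the invariant valuations form the negative chamber of the restricted root system \cite{DCS99}, \cite[Section~3]{Tan18}. By \eqref{eq:v}, all its embeddings are therefore of Cartan type.

\section{Centres on flag varieties}\label{sec:flag}

In this section, $\CF$ may be the full flag variety of any reductive group, with $\CL$ the square root of $\omega_\CF^{-1}$. The pair of Section~\ref{sec:prelim} is the case of $G\times G$. Fix a variety $Y$, a map
\[
\Phi:F_*\CL^{p-1}\longrightarrow\CO_{\CF\times Y},
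\]
and a global section $f_1$ with $\Phi(f_1)=1$. The iterate $\Phi^e:F^e_*\CL^{p^e-1}\to\CO_{\CF\times Y}$ sends $f_e=f_1^{1+p+\dots+p^{e-1}}$ to $1$.

\subsection{Raising centres}
Each simple root gives a projection $\pi_i:\CF\times Y\to\CF_i\times Y$, where $\CF_i$ is a partial flag variety. It is a Zariski-locally trivial $\BP^1$-bundle, and $\CL$ has degree one on its fibres. For a subvariety $V$, put $V^i=\pi_i^{-1}\pi_i(V)$.

\begin{lemma}\label{lem:raise}
\begin{enumerate}
\item If $V$ is a centre, then so is $V^i$.
\item If $V$ is a compatible closed subscheme, then $\pi_{i*}\CO_V=\CO_{\pi_i(V)}$.
\item If $V\ne V'$ are centres with $\pi_i(V)=\pi_i(V')$, then one of them equals $V^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work over an affine open set $\Spec R$ of the base, over which the bundle is $\BP^1_R$ and $\CL=\CO(1)$. Let $t$ be an affine coordinate, and let $J\subset R$ be the ideal of $\pi_i(V)$. For $0\le j\le p-1$, the monomial $t^j$ is a global section of $\CO(p-1)$. Hence
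\[
\Phi(bt^j)\in H^0(\BP^1_R,\CO)=R\qquad(b\in R).
\]
If $b\in J$, this function vanishes on $V$, so it lies in $J$. Then $\Phi(bt^{pm+j})=t^m\Phi(bt^j)$ lies in $J[t]$ for all $m\ge0$. Thus $V^i$ is compatible.

(2) Let $\CI$ be the ideal of $V$. The map
\[
\CI\longrightarrow F^e_*(\CI\CL^{p^e-1}),\qquad h\longmapsto h^{p^e}f_e,
\]
has the left inverse $\Phi^e$. Since $\CL$ is $\pi_i$-ample, $R^1\pi_{i*}$ of the target vanishes for $e\gg0$. So $R^1\pi_{i*}\CI=0$, and $\CO_{\CF_i\times Y}\to\pi_{i*}\CO_V$ is surjective.

(3) Otherwise the generic fibre of $V\cup V'\to\pi_i(V)$ is finite and has at least two points. This contradicts (2).
\end{proof}

A subvariety with $V=V^i$ for all $i$ is a union of fibres of the projection to $Y$. Hence repeated raising takes any centre to $\CF\times Y'$, where $Y'$ is its image in $Y$.

\begin{lemma}\label{lem:descent}
Suppose that every centre maps onto $Y$, and let $V_0$ be a minimal centre. For every centre $V\ne V_0$, there are a centre $V'\subsetneq V$ and an index $i$ with $V=(V')^i$.
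\end{lemma}

\begin{proof}
Choose a chain of centres $V_0\subset V_1\subset\dots\subset V_n=\CF\times Y$, each obtained by raising the previous one. Let $m$ be minimal with $V\subset V_m$. Then $m\ge1$ by the minimality of $V_0$. Write $V_m=V_{m-1}^i$.

Since $\pi_i(V)\subset\pi_i(V_{m-1})$, the compatible subscheme $V_{m-1}\cap V^i$ maps onto $\pi_i(V)$. Choose a component $V'$ of it with $\pi_i(V')=\pi_i(V)$. This is a centre, and it does not contain $V$, because $V_{m-1}$ does not. So $V'\ne V$ and $V'\ne V^i$. Lemma~\ref{lem:raise}(3) gives $V=V^i=(V')^i$.
\end{proof}

\subsection{$F$-regularity of centres}

\begin{lemma}\label{lem:R}
Let $U$ be a strongly $F$-regular open subset of a centre. If $\CL|_U$ is ample, and $U$ is projective over an affine variety, then $U$ satisfies \textup{(R)}.
\end{lemma}

\begin{proof}
Let $c$ be a nonzero section of $\CM$. Choose $e$ such that evaluation at $c$ gives a surjection $\mathcal Hom(F^e_*\CM,\CO_U)\to\CO_U$. After twisting by $\CL^{p^d-1}$ with $d\gg0$, it is surjective on global sections, by Serre vanishing. So some $\chi:F^e_*\CM\to\CL^{p^d-1}|_U$ sends $c$ to $f_d$. Then $\Phi^d\circ F^d_*\chi$ sends $c$ to $1$.
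\end{proof}

\begin{theorem}\label{thm:flag}
If every centre maps onto $Y$, then every centre is strongly $F$-regular.
\end{theorem}

\begin{proof}
First consider a minimal centre $V_0$. Let $\Spec R\subset V_0$ be an open set on which $\CL$ is trivial, and let $0\ne c\in R$. The ideal $\sum_{e\ge1}\Phi^e(F^e_*(cR))$ is nonzero and compatible. If it were proper, the closure of a component of its zero set would be a smaller centre. So near each point some $\Phi^e(cb)$, with $b\in R$, is a unit. This proves that $V_0$ is strongly $F$-regular.

Now let $V\ne V_0$, and write $V=(V')^i$ as in Lemma~\ref{lem:descent}. By induction on the dimension, $V'$ is strongly $F$-regular. Let $\Spec R$ be an open subset of $\pi_i(V')$, and let $U$ be its inverse image in $V'$. Then $U$ satisfies (R) by Lemma~\ref{lem:R}, and $H^0(U,\CO_U)=R$ by Lemma~\ref{lem:raise}(2). Taking global sections in (R) shows that $R$ is strongly $F$-regular. The same holds for $V$, which is a $\BP^1$-bundle over $\pi_i(V')$.
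\end{proof}

\begin{corollary}
For any nonzero $a\in H^0(\CF,\CL^{p-1})$, every centre of $\Tr(a\,\cdot)$ is globally $F$-regular. In particular, so is every irreducible component of a divisor in $|\CL|$.
\end{corollary}

\begin{proof}
Take $Y$ to be a point. The section $f_1$ exists by the nondegeneracy of the trace pairing. Apply Theorem~\ref{thm:flag} and Lemma~\ref{lem:R}. For the last assertion, let $a$ be a $(p-1)$st power.
\end{proof}

For $\CF=(\BP^1)^n$, these divisors are given by square-free polynomials. Their components were known to have rational singularities in characteristic zero \cite{BMW24}, and to be $F$-rational in characteristic $p$ \cite{CDNS25}.

\section{Homogeneous spaces and their embeddings}\label{sec:homog}

\subsection{Strong $F$-regularity}
The following statement contains Theorem~\ref{A}, since a homogeneous variety has no proper $G$-stable subvariety.

\begin{theorem}\label{thm:local}
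Let $X$ be a normal $G$-variety with a canonical splitting $\phi$, and let $Z$ be a compatibly split subvariety. Then $Y=\overline{GZ}$ is compatibly split. Let $Y'$ be the union of the $G$-stable compatibly split subvarieties properly contained in $Y$. Then $Z\setminus Y'$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Phi}(1), we have $\Phi(f_1)=1$, and the image in $X$ of every centre of $\Phi$ is compatibly split. The connected group $G$ permutes the finitely many centres of $\Phi$, so each of them is $G$-stable. For the same reason, $Z$ is $T$-stable.

Let $V$ be the closure of $G\cdot(\{o\}\times Z)$ in $\CF\times X$. Over the open orbit $G/T\subset\CF$ it equals $G\times^TZ$, so $V_o=Z$. By Lemma~\ref{lem:Phi}(2), $V$ is a centre. Its image $Y$ is therefore compatibly split, and $\CF\times Y$ is a centre by Lemma~\ref{lem:raise}(1).

Restrict $\Phi$ to $\CF\times(Y\setminus Y')$. By the first paragraph, every centre of the restriction maps onto $Y\setminus Y'$. Theorem~\ref{thm:flag} shows that $V\setminus(\CF\times Y')$ is strongly $F$-regular. By \eqref{eq:slice}, it has an open subset isomorphic to $\Omega\times(Z\setminus Y')$. The assertion follows by passing to a direct summand.
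\end{proof}

\subsection{Extension to the boundary}
The next lemma is a form of Mathieu's weight estimate for canonical maps \cite{Mat90}; see also \cite[Section~4.2]{BK05}.

\begin{lemma}\label{lem:weight}
Let $S$ be a normal affine $G$-variety, and let $\phi$ be a canonical map on $S$. Then $\phi(1)$ is $G$-invariant, and
\[
v_\gamma(\phi(f))\ge\tfrac1pv_\gamma(f)
\]
for all cocharacters $\gamma$ and all $f\in k(S)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is the product of a simply connected group and a torus, the torus acting trivially on $\St$. Let $f\in k[S]$, and let $M$ be the $G$-module it generates. The map
\[
\St\otimes\St\otimes M\longrightarrow k[S],\qquad a\otimes b\otimes h\longmapsto\psi(a\otimes b)(h)^p,
\]
is $G$-linear. Its image $N$ contains $\phi(f)^p$ and consists of $p$th powers, so the Frobenius kernel acts trivially on $N$. Since $\St$ is simple over the Frobenius kernel, the image of the adjoint map $\St\otimes M\to\St^*\otimes N$ has the form $\St^*\otimes N'$ for a subspace $N'\subset N$. The definition of $N$ forces $N'=N$.

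Thus $\St\otimes N$ is a quotient of $\St\otimes M$. For $f=1$, this shows that $N$ is trivial or zero. In general, compare the largest $\gamma$-weights and use \eqref{eq:v}, to get $v_\gamma(\phi(f)^p)\ge v_\gamma(f)$. For a fraction, use $\phi(f/h)=\phi(fh^{p-1})/h$.
\end{proof}

\subsection{$F$-regularity of closures}
The next lemma involves no group action, and does not require the boundary to support a Cartier divisor.

\begin{lemma}\label{lem:closure}
Let $X$ be a normal variety with a splitting $\phi$, and let $S\subset X$ be an affine open subset. Suppose that all prime divisors in $X\setminus S$ are compatibly split. If $Z\subset S$ is a compatibly split, strongly $F$-regular subvariety, then its closure $\overline Z$ in $X$ satisfies \textup{(R)}.
\end{lemma}

\begin{proof}
Let $j:S\to X$ be the inclusion, and let $\partial X$ be the sum of the prime divisors in $X\setminus S$. Let $c$ be a nonzero section of a line bundle $\CM$ on $\overline Z$. Since $Z$ is affine, some $\chi:F^e_*\CM|_Z\to\CO_Z$ sends $c$ to $1$. It induces a map $F^e_*\CM\to j_*\CO_Z$ with coherent image $\mathcal E$.

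The morphism $j$ is affine, so $j_*\CO_S\to j_*\CO_Z$ is surjective. Also $j_*\CO_S=\bigcup_n\CO_X(n\partial X)$. Hence $\mathcal E$ lies in the image of some $\CO_X(n\partial X)$. If $p^d>n$, then $\phi^d$ maps $\CO_X(n\partial X)$ into $\CO_X$, by \eqref{eq:ord} and the normality of $X$. As $\phi$ commutes with restriction to $Z$, we get $\phi^d(\mathcal E)\subset\CO_{\overline Z}$. So $\phi^d\circ F^d_*\chi$ is a map $F^{d+e}_*\CM\to\CO_{\overline Z}$ sending $c$ to $1$.
\end{proof}

\begin{theorem}\label{thm:emb}
Let $S$ be a normal affine $G$-variety with a canonical splitting $\phi$. Suppose that no proper $G$-stable subvariety of $S$ is compatibly split, as is the case when $S$ is homogeneous. Then both assertions of Theorem~\ref{B} hold for every embedding $X$ of $S$.
\end{theorem}

\begin{proof}
Suppose that $X$ is of Cartan type. By Lemma~\ref{lem:weight}, $\phi$ preserves the valuation ring of each boundary divisor and its maximal ideal. Since $X$ is normal, this proves (1).

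For (2), let $Z\subset S$ be compatibly split. Then so is its closure $\overline Z$, and $Z$ is strongly $F$-regular by Theorem~\ref{thm:local}. For an affine open set $U\subset X$ meeting $\overline Z$, the set $U\cap S$ is affine. Lemma~\ref{lem:closure}, applied to $U$, shows that $\overline Z\cap U$ is strongly $F$-regular. If $X$ is projective, the same lemma, applied to $X$, shows that $\overline Z$ is globally $F$-regular.
\end{proof}

\begin{corollary}\label{cor:snc}
Let $X$ be a smooth embedding of a homogeneous space, not necessarily affine. Suppose that its boundary is a simple normal crossing divisor whose strata are the $G$-orbits. If a canonical splitting of $X$ is compatible with the boundary, then every compatibly split subvariety of $X$ is strongly $F$-regular.
\end{corollary}

\begin{proof}
Let $Z$ be compatibly split. Then $Y=\overline{GZ}$ is smooth, and the complement of its open orbit $Y^0$ is a union of compatibly split divisors. By Theorem~\ref{thm:local}, $Z\cap Y^0$ is strongly $F$-regular. For each affine open set $U\subset Y$, the set $U\cap Y^0$ is affine, and Lemma~\ref{lem:closure} applies to $U$.
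\end{proof}

\subsection{A non-normal compatibly split subvariety}\label{sub:example}

\begin{proof}[Proof of Proposition~\ref{E}]
Let $G=\SL_2^3\times\mathbb G_m$ act on $X=\SL_2\times\mathrm{Mat}_2$ by
\[
(g_1,g_2,g_3,z)\cdot(M,N)=(g_1Mg_2^{-1},\,zg_1Ng_3^{-1}).
\]
The open orbit $\{\det N\ne0\}$ is affine. It is spherical because $\SL_2$ has a dense orbit on $(\BP^1)^3$. Its complement $Y=\{\det N=0\}$ is normal, and has a dense $B^+$-orbit for the same reason. The open $G$-orbit of $Y$ is $\{\rk N=1\}$, whose complement has codimension three in $Y$.

Represent a point of $\CF=(\BP^1)^6$ by three pairs of vectors $(u_1,u_2)$, $(u_1',u_2')$, $(u_1'',u_2'')$, one for each factor $\SL_2$. Put $m_j=Mu_j'$ and $n_j=Nu_j''$, write $[\ ,\ ]$ for the determinant of two vectors, and set
\begin{align*}
\Psi={}&[u_1,m_2][u_2,n_1][m_1,n_2]+[u_2,m_1][u_1,n_1][m_2,n_2]\\
&-[u_1,m_2][u_2,m_1][n_1,n_2].
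\end{align*}
Let $\omega$ be the product of an invariant volume form on $\SL_2$ with the constant one on $\mathrm{Mat}_2$. Then $\det N\cdot\Psi/\omega$ is a $G$-invariant section of $\CL\boxtimes\omega_X^{-1}$. Its $(p-1)$st power defines a canonical map $\phi$.

Write $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $N=\left(\begin{smallmatrix}x_1&x_2\\y_1&y_2\end{smallmatrix}\right)$. At $o$, each pair is the standard basis, and
\[
\Psi_o=cd\,x_1x_2-ab\,y_1y_2.
\]
The polynomial $h=(ad-bc-1)\det N\cdot\Psi_o$ has degree $8$ in $8$ variables. Expand the top-degree part of $h^{p-1}$ using $(\xi-\eta)^{p-1}=\sum_j\xi^j\eta^{p-1-j}$. The monomial $(abcd\,x_1x_2y_1y_2)^{p-1}$ arises only from the middle term of each of the three factors, so its coefficient is $1$. Hence $h^{p-1}$ splits $\mathbb A^8$ \cite[Theorem~1.3.8]{BK05}, and $\phi$ is the induced splitting of $X$, up to a scalar. It is compatible with $Y$ and with $\{\Psi_o=0\}$. Its restriction to $Y$ is again canonical, being given by the residue of the invariant section.

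Over $\{abcd\ne0\}\subset\SL_2$, take the \'etale double cover $r^2=cd/ab$. It is connected, because $cd/ab$ has a simple zero along $c=0$. On this cover, $\{\det N=\Psi_o=0\}$ is the union of four vector bundles of rank two: the loci where one column of $N$ vanishes, and
\[
\{y_1=rx_1,\ y_2=rx_2\},\qquad\{y_1=-rx_1,\ y_2=-rx_2\}.
\]
The last two are exchanged by the covering involution. So their union is the inverse image of one irreducible component $Z$ of $\{\det N=\Psi_o=0\}$. This component is compatibly split and meets the open orbit of $Y$. Its two branches meet exactly along $N=0$, which has codimension two in $Z$. Therefore $Z$ is neither normal nor Cohen--Macaulay.
\end{proof}

\section{Symmetric spaces in every characteristic}\label{sec:sym}

\subsection{Double Bruhat cells attached to an automorphism}\label{sub:cells}
Let $\theta$ be an automorphism of $G$, and let $G$ act on itself by $g*y=gy\theta(g)^{-1}$. Let $S$ be a normal affine $G$-variety with a dense orbit and an equivariant morphism $\iota:S\to G$. The formula
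\[
\alpha(B_1,B_2,y)=(B_1,{}^{\iota(y)}\theta(B_2),y)
\]
defines an equivariant automorphism of $\CF\times S$ over $S$. It preserves the class of $\CL$ on each fibre. So $\alpha^*\CL=\CL\boxtimes\CN$ for a linearized line bundle $\CN$ on $S$. The bundle $\CN^2$ is equivariantly trivial, since $\CL^2=\omega_\CF^{-1}$.

Put $V_u=\alpha^{-1}(\CX_u\times S)$, and let $S_u$ be its fibre over $o$. Define $\mathring S_u$ in the same way from $\mathring\CX_u$. By \eqref{eq:slice}, $S_u$ is either empty or a subvariety of codimension $\ell(u)$ in which $\mathring S_u$ is dense. For nonempty $S_u$, write $X_u$ for its closure in an embedding $X$. These definitions make sense in any characteristic.

\begin{proposition}\label{prop:split}
Suppose that
\begin{itemize}
\item[(a)] $\CN\cong\omega_S^{-1}$ equivariantly on $S_\reg$, and
\item[(b)] some $S_u$ contains a $T$-orbit $A\subset S_\reg$ as an open subset.
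\end{itemize}
Then $S$ has a canonical splitting compatible with every $S_u$.
\end{proposition}

\begin{proof}
By (a), $\mathbf s=(\alpha^*\mathbf d)^{p-1}$ is an invariant section of $\CL^{p-1}\boxtimes\omega_S^{1-p}$. Let $\phi$ and $\Phi$ be the associated maps.

The map $\chi=\Tr(\mathbf d^{p-1}\,\cdot)$ on $\CF$ is surjective by \eqref{eq:pair}, and it is compatible with the divisors $\CX_{s_i}$. An element $u\in W$ of length at least two covers two distinct elements $u',u''$ in the Bruhat order, and $\CX_u$ is a component of $\CX_{u'}\cap\CX_{u''}$. So $\chi$ is compatible with every $\CX_u$.

Locally on $S_\reg$, choose a map $\chi'$ given by a generator of $\omega_S^{1-p}$. The automorphism $\alpha$ carries $\Phi$ to a map with the same divisor as $\chi\boxtimes\chi'$, so the two differ by a unit. Hence $\Phi$ is surjective over $S_\reg$ and compatible with every $V_u$. By Lemma~\ref{lem:Phi}(2), $\phi$ is surjective on $S_\reg$ and compatible with every $S_u$.

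By Lemma~\ref{lem:weight}, $\phi(1)$ is constant. The restriction of $\phi$ to the torus $A$ is nonzero and $T$-invariant. It is therefore given by the $(1-p)$th power of an invariant volume form, and is a nonzero multiple of the standard splitting of $A$. So $\phi(1)\ne0$, and we can rescale.
\end{proof}

\subsection{Satake involutions}\label{sub:satake}
Let $\Lambda$ be a complete discrete valuation ring of characteristic zero with residue field $k$, and let $G_\Lambda$ be the split form of $G$. Consider an involution $\theta$ of $G_\Lambda$ preserving $T$. Suppose that on the geometric generic fibre $(T,B^+)$ is in Satake position, as in \cite[Section~1.1]{BS26}. We call the special fibre of $\theta$ a \emph{Satake involution}. Every Satake diagram arises in this way, and for $p\ne2$ so does every involution, up to conjugacy; see \cite{Sp87} and \cite[Section~3]{BS22}.

Let $P^\pm=LU_P^\pm$ be the opposite parabolic subgroups given by the black nodes, and write $P=P^+$. Let $w_\bullet$ be the longest element of the Weyl group of $L$, and put $w^\bullet=w_0w_\bullet=w_\bullet w_0$. Then $\theta$ is trivial on the derived group of $L$, and
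\[
\theta(U_P^\pm)=U_P^\mp,\qquad\theta(B^\pm)={}^{w^\bullet}B^\pm\subset P^\mp.
\]
Let $C=G*1\cong G/G^\theta$, where $G^\theta$ is the fixed-point scheme, and let $A$ be the torus $T*1$. Put
\[
C^0=\{xa\theta(x)^{-1}\mid x\in U_P^-,\ a\in A\}\cong U_P^-\times A.
\]
This is the $B^-$-orbit of $1$. Define $\CN$ on $C$ as in Section~\ref{sub:cells}.

\begin{lemma}\label{lem:model}
We have $C\cap U_P^-P^+=C^0$, and $\CN\cong\omega_C^{-1}$ equivariantly.
\end{lemma}

\begin{proof}
The formula for $C^0$ defines a closed subscheme $\CC^0$ of the open subscheme $U_P^-\times L\times U_P^+$ of $G_\Lambda$. It is smooth over $\Lambda$. In characteristic zero, $C^0$ is dense in $C$ \cite[Section~1.3]{BS26}. So $\CC^0$ is the intersection of this open subscheme with the closure $\overline\CC$ of the generic twisted class of $1$. The closure is $G_\Lambda$-stable. Hence $\CC=G_\Lambda*\CC^0$ is open in $\overline\CC$ and smooth over $\Lambda$, and its special fibre is $C$. This proves the first assertion.

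On the geometric generic fibre, $\CN$ and $\omega^{-1}$ are given by characters of $K=G^\theta$. Both are trivial on $K^\circ$, because $\CN^2$ is trivial and $K^\circ$ is reductive. Since $KB^-$ is open in $G$, we have
\[
K=K^\circ(K\cap B^-)=K^\circ(K\cap T).
\]
On $K\cap T$, the character of $\omega^{-1}$ is $-2\rho_P$, by the description of $C^0$. The character of $\CN$ is that of $\CL$ at the point $(B^+,\theta(B^-))$, namely $-\rho+w^\bullet\rho=-2\rho_P$.

So $\CN\otimes\omega$ has an invariant generator on the generic fibre of $\CC$. The special fibre is reduced and irreducible. Multiplying by a power of a uniformizer, we obtain an invariant generator on all of $\CC$, and we restrict it to $C$.
\end{proof}

In particular, $C$ is spherical. The algebra $k[C]^{U^-}$ is the algebra of a monoid defined by finitely many inequalities, so $k[C]$ is finitely generated \cite[Theorem~16.2]{Gr97}. Thus
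\[
S=\Spec k[C]
\]
is a normal affine variety containing $C$ as an open subset, with complement of codimension at least two. The inclusion of $C$ extends to $\iota:S\to G$, and $\theta(\iota(y))=\iota(y)^{-1}$ for all $y\in S$. We have
\[
\mathring S_u=\iota^{-1}(B^+\dot u\dot w^\bullet\theta(B^-)),
\]
as in \cite{BS26}. For $p\ne2$, the class $C$ is closed in $G$, so $S=C$.

Condition (a) of Proposition~\ref{prop:split} holds by Lemma~\ref{lem:model}. To check (b), let $y=xa\theta(x)^{-1}\in C^0$. Then ${}^y\theta(B^-)={}^x\theta(B^-)$ lies in the $B^-$-orbit of the $T$-fixed point $\theta(B^-)$ of $\CB$. This orbit meets the closure of the $B^+$-orbit of $\theta(B^-)$ only in that point. Since $U_P^-\cap\theta(B^-)=1$, we get $S_{w^\bullet}\cap C^0=A$.

Let $\phi$ be the resulting canonical splitting of $S$.

\begin{lemma}\label{lem:simple}
No proper $G$-stable subvariety of $S$ is compatibly split by $\phi$.
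\end{lemma}

\begin{proof}
If $P=G$, then $S=A$ is homogeneous. Otherwise, take the simple module of highest weight $\lambda=2\rho_P$. Its lowest weight is $w^\bullet\lambda=-\lambda$. Let $e_\pm$ be vectors of weights $\pm\lambda$; they span $P^\pm$-stable lines. Let $e_\pm^*$ be the corresponding coordinate forms, and put
\[
\Delta_{\epsilon\eta}(y)=e_\epsilon^*(\iota(y)e_\eta),\qquad
\delta=\Delta_{+-}\Delta_{-+},\qquad\delta'=\Delta_{++}\Delta_{--}.
\]
We make three observations.

(i) \emph{The function $\delta'$ vanishes on $S\setminus C$.} By Lemma~\ref{lem:model}, the nonvanishing locus of $\Delta_{++}$ in $C$ is the affine variety $C^0$. So its nonvanishing locus in $S$ is $\Spec k[C^0]=C^0$.

(ii) \emph{The function $\delta$ has no zeros on $\mathring S_1$, the cell of the identity of $W$.} For $y\in\mathring S_1$, we have $\iota(y)\in B^+\dot w^\bullet\theta(B^-)$, so $\Delta_{-+}(y)\ne0$. Applying $g\mapsto\theta(g)^{-1}$ gives $\iota(y)\in B^-\dot w^\bullet\theta(B^+)$, so $\Delta_{+-}(y)\ne0$.

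(iii) \emph{If $\gamma$ is the sum of the positive coroots, then $v_\gamma(\delta'-\delta)>v_\gamma(\delta)$.} We have $-\theta\gamma=w_\bullet\gamma$. Both $\gamma$ and $w_\bullet\gamma$ have smallest weight $-m=-\langle\gamma,\lambda\rangle$ on the module, and it occurs only on $ke_-$. Writing $\Pi$ for the projection onto this weight line, we get
\[
\iota(g\gamma(t)y)=t^{-2m}\bigl(\Delta_{--}(y)\,g\,\Pi\,\theta(g)^{-1}+O(t)\bigr).
\]
So each $\Delta_{\epsilon\eta}$ has valuation $-2m$. The leading term has rank one, so the $2\times2$ minor $\delta'-\delta$ has valuation greater than $-4m$.

By (ii), the poles of $\delta'/\delta$ lie along the compatibly split divisors $S_{s_i}$. By \eqref{eq:ord}, $\phi^e(\delta'/\delta)\in k[S]$ for $e\gg0$. By (iii) and Lemma~\ref{lem:weight}, the regular function $\phi^e(\delta'/\delta)-1$ has positive valuation. But $w_0\gamma=-\gamma$, so \eqref{eq:v} shows that $v_\gamma\le0$ on nonzero regular functions. Hence $\phi^e(\delta'/\delta)=1$, that is,
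\[
\delta=\phi^e(\delta^{p^e-1}\delta').
\]

Let $Y$ be a proper $G$-stable compatibly split subvariety. Then $\delta'$ vanishes on $Y$ by (i), and hence so does $\delta$. On the other hand, fix $y\in Y$. The set of $x\in\CF$ with $\alpha(x,y)\in\mathring\CX_1\times S$ is open and nonempty, so it contains a point $g\cdot o$. Then $g^{-1}y\in Y\cap\mathring S_1$, contradicting (ii).
\end{proof}

\begin{theorem}\label{thm:sym}
Let $X$ be an embedding of $S$ of Cartan type. Then $\phi$ extends to a splitting of $X$ compatible with its boundary divisors and with all $X_u$. Each $X_u$ is strongly $F$-regular, and globally $F$-regular if $X$ is projective.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:split}, Lemma~\ref{lem:simple} and Theorem~\ref{thm:emb}.
\end{proof}

\begin{example}\label{ex:two}
Let $p=2$, $G=\SL_2$ and $\theta(g)=(g^t)^{-1}$. Then $S$ is the variety of symmetric matrices $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ of determinant one. It is the cone $ac=(b+1)^2$, and $C$ is the complement of its vertex. For the simple reflection $s$, we have $S_s=\{b=0\}$.

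The projective cone is an embedding of $S$ of Cartan type. Blowing up its vertex gives a smooth embedding $X$ of $C=G/G^\theta$ with two boundary divisors, the exceptional curve $E$ and the curve $E_\infty$ at infinity. We have $-K_X\sim2E_\infty$ and $X_s\sim E_\infty$. Hence
\[
-K_X-E-E_\infty-X_s\sim-E,
\]
which is not effective. So no splitting of $X$ is compatible with $E$, $E_\infty$ and $X_s$.
\end{example}

\section{Spherical spaces in characteristic zero}\label{sec:zero}

In this section $\chr k=0$. Strongly and globally $F$-regular type are defined by reduction modulo primes, as in \cite[Definition~5.1]{Smi00} and \cite[Section~4.4]{BT06}.

\subsection{Bruhat divisors}\label{sub:bruhat}
Let $S=G/H$ be spherical. We use the following standard facts; see \cite{BB96} and \cite[Sections~29--30]{Tim11}. Any finitely many embeddings of $S$ have completions dominated by one smooth complete toroidal embedding $Y$. The boundary $\partial Y$ has simple normal crossings, and its strata are the orbits. The bundle
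\[
\CM_Y=\omega_Y^{-1}(-\partial Y)
\]
is globally generated, and restricts to $\omega_O^{-1}$ on each closed orbit $O$. If $Y'\to Y$ is a morphism of such embeddings, then $\CM_Y$ pulls back to $\CM_{Y'}$, and closed orbits map isomorphically onto closed orbits. So the next definition does not depend on $Y$.

\begin{definition}
Let $\mathbf t$ be a $G$-invariant section of $\CL\boxtimes\CM_Y$ on $\CF\times Y$ that is nonzero on $\CF\times O$ for some closed orbit $O$. Let $\sigma$ be its restriction to $\{o\}\times Y$. The zero divisor $D$ of $\sigma$ on $S$ is called a \emph{Bruhat divisor}.
\end{definition}

\begin{lemma}\label{lem:exist}
Every spherical homogeneous space has a Bruhat divisor.
\end{lemma}

\begin{proof}
Write $O=G/Q$ with $Q\supset B^+$, and let $V(\lambda)$ denote the simple module of highest weight $\lambda$. The restriction map
\[
H^0(Y,\CM_Y)\longrightarrow H^0(O,\omega_O^{-1})=V(2\rho_Q)^*
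\]
is nonzero by global generation, hence surjective. By complete reducibility, it suffices to find $V(2\rho_Q)$ in $H^0(\CF,\CL)=V(\rho)\otimes V(\rho)$.

The invariants of the unipotent radical of $Q$ in $V(\rho)$ form a simple module for the Levi subgroup, self-dual for its derived group. So their tensor square contains a $Q$-stable line. Its weight is $\rho+w_Q\rho=2\rho_Q$, where $w_Q$ is the longest element of the Weyl group of the Levi subgroup.
\end{proof}

Since $D$ is the divisor of an anticanonical section, the discrepancy of a prime divisor $E$ over $S$ with respect to $(S,D)$ is $-\ord_E\sigma$. Here $\sigma$ is viewed as a rational anticanonical section on a smooth model containing $E$. Thus $(S,D)$ is log canonical if $\ord_E\sigma\le1$ for all $E$. In that case its finitely many log canonical centres are $S$ and the images of those $E$ with $\ord_E\sigma=1$.

\begin{remark}
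For a symmetric space, $\mathbf t=\alpha^*\mathbf d$ has the required properties, by \cite[Proposition~3.3 and the proof of Theorem~4.2]{BS26}. So $\sum_iS_{s_i}$ is a Bruhat divisor. The nonempty $S_u$ are log canonical centres, because components of intersections of such centres are again centres \cite[Theorem~9.1]{Fuj11}.
\end{remark}

\subsection{Singularities of the closures}

\begin{theorem}\label{thm:zero}
Let $D$ be a Bruhat divisor on a spherical homogeneous space $S=G/H$. Then $(S,D)$ is log canonical, and its log canonical centres are of strongly $F$-regular type. If $H$ is reductive, then assertions \textup{(1)--(3)} of Theorem~\ref{D} hold for every embedding $X$ of $S$.
\end{theorem}

\begin{proof}
Choose $Y$ dominating a completion of $X$. Choose finitely many prime divisors $E$ over $S$ with $\ord_E\sigma\ge1$, and let $Z$ denote their images in $S$. Spread all these data out over a finitely generated subring of $k$. After localizing this ring, we may assume that the geometric closed fibres have the following properties:
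\begin{itemize}
\item $S$ is homogeneous, and affine if $H$ is reductive;
\item $X$ is normal, and its boundary divisors are images of those of $Y$;
\item $Y$ is smooth and complete, with simple normal crossing boundary having the flag variety $O$ as a stratum, and $\sigma|_O\ne0$;
\item the $Z$ and their closures are integral, forming closures commutes with reduction, and the orders $\ord_E\sigma$ are unchanged.
\end{itemize}
Here $\sigma|_O\ne0$ holds in characteristic zero because $G\cdot(\{o\}\times O)$ is dense in $\CF\times O$.

Work in such a fibre, of characteristic $p$. We lift a splitting from the closed orbit, as in \cite{DCS99,Tan18,BS26}. The section $\mathbf t^{p-1}$ defines a canonical map $\phi$ on $Y$ that is compatible with all boundary divisors. By adjunction, its restriction to $O$ is the nonzero canonical map $(\sigma|_O)^{p-1}$. A nonzero canonical map on a flag variety is a multiple of a splitting \cite[Theorem~4.1.15]{BK05}. Since $\phi(1)$ is constant on $Y$, we may rescale so that $\phi$ is a splitting. It induces a splitting of $X$ compatible with the boundary divisors.

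If $\ord_E\sigma\ge2$, then $\sigma^{p-1}$ vanishes to order at least $p$ along $E$. This forces $\phi(1)$ to vanish along $E$, which is impossible. As the divisors $E$ were arbitrary, $(S,D)$ is log canonical.

Now choose the $E$ so that their images are all the proper log canonical centres. Since $\ord_E\sigma=1$, the map $\phi$ preserves the maximal ideal of the valuation ring of $E$. So it preserves the ideal of $Z$. Theorems~\ref{A} and~\ref{B} give the stated $F$-regularity in each fibre. Finally, a variety of strongly $F$-regular type is normal and Cohen--Macaulay, with rational singularities \cite[Theorem~4.3]{Smi97}.
\end{proof}

\subsection{Semisimple automorphisms}
The explicit cells of Section~\ref{sub:cells} are available beyond involutions. Examples include $G_2/\SL_3$, $\mathrm{Spin}_8/G_2$ and $\SL_2^3/\SL_2$, which come from automorphisms of order three.

\begin{corollary}\label{cor:auto}
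Let $G$ be semisimple and simply connected, and let $\theta$ be a semisimple automorphism such that $S=G/G^\theta$ is spherical. Put $\iota(gG^\theta)=g\theta(g)^{-1}$. In every embedding $X$ of $S$ of Cartan type, each $X_u$ is of strongly $F$-regular type. It is of globally $F$-regular type if $X$ is projective.
\end{corollary}

\begin{proof}
By Steinberg's theorems \cite{St68}, $G^\theta$ is connected and reductive, and we may assume that $\theta$ preserves $T$ and $B^\pm$. Both $\CN$ and $\omega_S$ are then equivariantly trivial, which is condition (a) of Proposition~\ref{prop:split}.

Let $m\in W$ be the element such that $\iota^{-1}(B^+\dot mB^+)$ is dense in $S$. Lu's formula \cite[Theorem~1.1]{Lu11} states that
\[
\dim S=\ell(m)+\rk(1-m\theta).
\]
The cell $\mathring S_m=\iota^{-1}(B^+\dot mB^-)$ is nonempty \cite[Section~2.4]{CLT10}, so it has dimension $\rk(1-m\theta)$. An element $t\in T$ multiplies the $T$-component of a point of $U^+\dot mTU^-$ by $m^{-1}(t)\theta(t)^{-1}$. Hence every $T$-orbit in $\mathring S_m$ has at least that dimension. This is condition (b).

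Both conditions persist modulo large primes. So does the Cartan type condition, since it says that the rational map $(g,x,t)\mapsto g\gamma(t)x$ sends the generic point of $\{t=0\}$ to that of a given boundary divisor. Apply Proposition~\ref{prop:split} and Theorem~\ref{B} to the reductions.
\end{proof}

\end{document}
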